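\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\G}{\mathbb G}
\newcommand{\dd}{\mathrm d}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}

\newtheorem*{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Algebraization of webs of maximal rank]{A short proof of the algebraization theorem\\ for webs of maximal rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $r\ge 2$, $n\ge 2$ and $d\ge (r+1)(n-1)+2$. Pirio and Tr\'epreau proved that a $d$-web of codimension $r$ and maximal rank in dimension $rn$ is algebraizable. This holds in a generalized sense if $n\ge3$ and $d=(r+2)(n-1)+1$, and in the classical sense otherwise. We give a short self-contained proof of both assertions. It does not use their classification of varieties covered by rational normal curves, integrability criteria for almost Grassmannian structures, or the converse of Abel's theorem.
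\end{abstract}

\maketitle

The subject of this article is the problem, raised by Chern and Griffiths, of recognizing algebraic webs by the number of their abelian relations. We begin by stating the theorem that we shall reprove. Precise definitions are given in Chapter~1.

A $d$-web of type $(r,n)$ consists of $d$ foliations of codimension $r$, in general position, on a germ of complex manifold of dimension $rn$. The basic example comes from a variety $Z\subset\P^{r+n-1}$ of dimension $r$ and degree $d$. A moving $(n-1)$-plane cuts $Z$ in $d$ points, and keeping one of these points fixed defines a foliation on the Grassmannian. Such webs are called \emph{algebraic Grassmannian}. By Abel's theorem, holomorphic $r$-forms on $Z$ give linear relations between closed $r$-forms attached to the $d$ foliations. These \emph{abelian relations} make sense for any web. Chern and Griffiths \cite{CG2} showed that the \emph{rank} of the web, which is the dimension of the space they form, is at most
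\[
\rho_{r,n}(d)=\sum_{h\ge0}\binom{r-1+h}{r-1}\max\bigl(d-(r+h)(n-1)-1,\,0\bigr).
\]

\begin{mainthm}[Pirio--Tr\'epreau \cite{PT}]
Let $r\ge2$, $n\ge2$ and $d>(r+1)(n-1)+1$. Every $d$-web of type $(r,n)$ and rank $\rho_{r,n}(d)$ is isomorphic to a germ of an algebraic web. If $n=2$ or $d\ne(r+2)(n-1)+1$, it is isomorphic to a germ of an algebraic Grassmannian web.
\end{mainthm}

The proof in \cite{PT}, which is the only one we know of, reduces the problem to a classification in projective geometry carried out in a separate memoir \cite{PT0}. The proof below needs no classification. Its main steps come down to counting zeros of polynomials in one variable.

\section{Introduction}

In this chapter we fix the notation and state the two halves of the theorem precisely. We then outline the proof and say where its ingredients come from.

\subsection{Webs and abelian relations}

All objects are complex analytic. Let $(M,x_0)$ be a germ of manifold of dimension $rn$. A \emph{$d$-web of type $(r,n)$} is a family $\cT$ of regular foliations $\cF_1,\dots,\cF_d$ of codimension $r$ such that any $n$ of their conormal bundles $N_j\subset T^*M$ are in direct sum. An \emph{abelian relation} is a tuple $\phi=(\phi_1,\dots,\phi_d)$, where $\phi_j$ is a closed section of $\Lambda^rN_j$ and $\sum\phi_j=0$.

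We write $c^+=\max(c,0)$ and put
\begin{equation}\label{eq:rho}
k=n-1,\qquad q=d-rk-2,\qquad
\rho=\rho_{r,n}(d)=\sum_{h\ge0}\binom{r-1+h}{r-1}(q+1-hk)^+ .
\end{equation}
\emph{Throughout the article, $r\ge2$, $q\ge k\ge1$, and $\cT$ has rank $\rho$.} These are the hypotheses of the theorem. They imply $d\ge3k+2$. The \emph{exceptional case}, $n\ge3$ and $d=(r+2)(n-1)+1$, becomes
\[
k\ge2\quad\text{and}\quad q=2k-1 .
\]
We represent the germ by a small connected manifold $M$ on which all the abelian relations are defined, and we shrink it when needed.

\subsection{Algebraic webs and the main statements}

Let $\G$ be the Grassmannian of $k$-planes in $\P^{r+k}$. Let $Z\subset\P^{r+k}$ be a reduced variety of pure dimension $r$ and degree $d$, and let $\Pi\in\G$ meet $Z$ transversally in $d$ points. Following these points as the plane moves gives $d$ submersions $(\G,\Pi)\to Z$. A web formed by their fibres is a germ of an \emph{algebraic Grassmannian web}.

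\begin{theorem}\label{thm:A}
Outside the exceptional case, $\cT$ is isomorphic to a germ of an algebraic Grassmannian web.
\end{theorem}

The more general algebraic webs of \cite{PT} are obtained by replacing planes with curves. Let $Y$ be an irreducible projective variety of dimension $r+1$ which spans $\P^{\rho-1}$. Let $\Sigma$ be an irreducible component, of dimension $rn$, of the variety of rational normal curves of degree $q$ in $Y$. Suppose that a member of $\Sigma$ passes through $n$ general points of $Y$. Thus $Y$ is in the class $\mathcal X_{r+1,n}(q)$ of \cite{PT0}.

Let $Z\subset Y$ be a reduced algebraic hypersurface. Let $C$ be a smooth point of $\Sigma$ such that the curve $C$ lies in the smooth part of $Y$ and meets $Z$ in exactly $d$ points, transversally. Following these points gives $d$ maps $(\Sigma,C)\to Z$. A web formed by their fibres is a germ of an \emph{algebraic incidence web}.

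\begin{theorem}\label{thm:B}
In all cases, $\cT$ is isomorphic to a germ of an algebraic incidence web, and $Y$ may be taken to be the Blaschke variety of $\cT$.
\end{theorem}

The Blaschke variety is defined in Section~\ref{ss:blaschke}.

\subsection{The method}

As in \cite{PT}, the abelian relations define a map $\kappa:M\times\P^1\to\P^{\rho-1}$ which sends each line $\{x\}\times\P^1$ to a rational normal curve $C_x$ of degree $q$. Three arguments then shorten the proof.

First, each abelian relation is the system of residues of a meromorphic $(r+1)$-form $\Phi$ on $M\times\P^1$. The form $\dd\Phi$ has no poles, so it is constant along each line, and we shall see that it vanishes where $\Phi$ does. Hence $\Phi$ is closed. It follows at once that the image of $\kappa$ is a manifold $X$ of dimension $r+1$. This replaces the computations of \cite[\S\S3.5--3.6]{PT}.

Second, the hyperplane bundle of $\P^{r+k}$ can be written down directly on $X$. The curves through $k$ fixed points are the level sets of $r$ meromorphic functions. The polar divisor of these functions meets each curve only at the fixed points, with multiplicities between $1$ and $m_i/\mu$, where $\mu=\lfloor q/k\rfloor$ and $m_i\in\{\mu,\mu+1\}$. Outside the exceptional case each of these bounds can be made less than $2$, so the divisor has degree $k$. This replaces the use of \cite{PT0}, including Bompiani's characterization of Veronese varieties, on which \cite{PT0} rests.

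Third, a count of parameters shows that every meromorphic function on $X$ is rational. So $\Phi$ is rational, and its polar divisor is the required $Z$. This replaces both versions of the converse of Abel's theorem used in \cite{PT}.

Besides elementary analytic and algebraic geometry, we use three classical facts.

\begin{itemize}
\item \emph{Castelnuovo's lemma} \cite[Ch.~4, \S3]{GH}. In $\P^k$, exactly one rational normal curve passes through $k+3$ points in general position. If $d\ge2k+3$ points in general position impose only $2k+1$ conditions on quadrics, they lie on a rational normal curve.
\item \emph{Bertini's theorem} \cite[Thm.~3.3.1]{La}. A general linear space of codimension $r$ cuts an irreducible projective variety of dimension $r+1$ in an irreducible curve.
\item The tangent space to the Hilbert scheme of a projective variety $Y$, at a smooth curve contained in the smooth part of $Y$, is the space of sections of the normal bundle of that curve \cite[Ch.~I, \S2]{Ko}.
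\end{itemize}

\subsection{Notes on earlier work}

The use of $\kappa$ is the \emph{canonical method} of Poincar\'e, Blaschke, Bol and Howe \cite{BB}. In codimension one and dimension at least three, it led to the algebraization theorems of Bol, of Chern and Griffiths \cite{CG1} under an extra hypothesis, and of Tr\'epreau \cite{Tr} in general. Pirio and Tr\'epreau \cite{PT,PT0} then settled higher codimension. Pirio \cite{Pi} showed by examples that the exceptional case cannot be removed from Theorem~\ref{thm:A}.

Chapter~2 contains no new result. It condenses the proof of the Chern--Griffiths bound and the argument of \cite[\S2.3]{PT}, where the idea of using relations of degree one appears. The formula for $\kappa$ is that of \cite{Tr,PT}. The use of two distinct indices in Lemma~\ref{lem:cubic} comes from \cite[\S3.5]{PT}, and the cubic equations obtained there are analogous to those of the path geometry in \cite{CG1}. Passing to a leaf space near a compact curve is familiar from twistor theory; see \cite{FLP} for a general statement. Recovering a variety as a polar locus is a classical idea in proofs of the converse of Abel's theorem \cite{Gr}.

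In Chapter~4, Lemma~\ref{lem:jets} is the argument of \cite[\S1.2]{PT0}. The aim of finding a linear system of degree $n-1$ also comes from that memoir, as do the osculating projections behind Lemma~\ref{lem:rational}. For $n=2$, Proposition~\ref{prop:H} is close to a step in the proof of Bompiani's theorem by Pirio and Russo \cite[\S2]{PR}. The count in Lemma~\ref{lem:rational} is of the kind used by Poincar\'e and Siegel \cite{Si}. For a neighbourhood of a line in projective space, its conclusion is a special case of a theorem of Hironaka and Matsumura \cite{HM}.

\section{The normals of a web of maximal rank}

This chapter is linear algebra in the tangent spaces of $M$. We determine the initial terms of the abelian relations and deduce a normal form for the web.

\subsection{The Chern--Griffiths bound}

Fix $x\in M$, and write $N_j$ for the fibre at $x$. We regard $S^hN_j\otimes\Lambda^pN_j$ as a space of $p$-forms on $T_xM$ whose coefficients are homogeneous polynomials of degree $h$.

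\begin{lemma}\label{lem:CG}
If forms $\phi_j\in S^hN_j\otimes\Lambda^pN_j$ have sum zero and are not all zero, then at least $(h+p)k+2$ of them are non-zero.
\end{lemma}

\begin{proof}
We use induction on $h+p$, the case $h+p=0$ being clear. Say $\phi_1\ne0$. Select $k$ other indices, including as many with $\phi_j\ne0$ as possible. The vectors $v$ killed by the selected $N_j$ form a space which maps isomorphically onto $N_1^*$. For a suitable such $v$, differentiation along $v$ (if $h>0$) or contraction with $v$ (if $h=0$) therefore kills the selected terms but not $\phi_1$.

By induction, at least $(h+p-1)k+2\ge2$ terms survive. In particular, some non-zero term other than $\phi_1$ was not selected. So all $k$ selected terms were non-zero.
\end{proof}

Let $R_x(h)$ be the space of tuples in $\bigoplus_jS^hN_j\otimes\Lambda^rN_j$ with sum zero.

\begin{corollary}\label{cor:initial}
For all $x$ and $h$, we have $\dim R_x(h)=\binom{r-1+h}{r-1}(q+1-hk)^+$. Every non-zero element of $R_x(h)$ is the initial term at $x$ of an abelian relation.
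\end{corollary}

\begin{proof}
By the lemma, an element of $R_x(h)$ is determined by any $(q+1-hk)^+$ of its components. This gives the inequality $\le$, so $\sum_h\dim R_x(h)\le\rho$.

A closed section of $\Lambda^rN_j$ has the form $g(u)\,\dd u_1\wedge\dots\wedge\dd u_r$, where $u_1,\dots,u_r$ are first integrals of $\cF_j$. If we filter the abelian relations by their order of vanishing at $x$, taking initial terms therefore embeds the $h$-th graded piece in $R_x(h)$. The dimensions of the graded pieces add up to $\rho$, so all these inequalities are equalities.
\end{proof}

\subsection{The normal form}

\begin{proposition}\label{prop:normal}
There are a coframe $(\eta_{a,i})_{1\le a\le r,\;0\le i\le k}$ on $M$ and holomorphic functions $\theta_1,\dots,\theta_d$, pairwise distinct at each point, such that $N_j$ is spanned by $l_1(\theta_j),\dots,l_r(\theta_j)$, where
\[
l_a(t)=\sum_{i=0}^k t^i\,\eta_{a,i}.
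\]
\end{proposition}

\begin{proof}
Take a frame $(\epsilon_a)$ of $N_{n+1}$, and decompose $\epsilon_a=\sum_{\alpha=1}^n\epsilon_{a\alpha}$ along $T^*M=N_1\oplus\dots\oplus N_n$. By general position, the $\epsilon_{a\alpha}$ form a coframe. For $\xi=[\xi^1:\dots:\xi^n]\in\P^k$, let $N(\xi)$ be the span of the $r$ forms $\sum_\alpha\xi^\alpha\epsilon_{a\alpha}$.

\smallskip
\emph{Each $N_j$ has the form $N(\xi_j)$.} Fix $x$ and $j$, and choose generators $\Omega_i$ of the lines $\Lambda^rN_i$. Choose a set $I$ of $(r+1)k+2$ indices containing $1,\dots,n+1$ and $j$. Let $R'\subset R_x(1)$ consist of the tuples supported in $I$. Since $d-|I|=q-k$, Corollary~\ref{cor:initial} gives $\dim R'\ge r$. Write the components of $\varphi\in R'$ as $u_i(\varphi)\otimes\Omega_i$. For $i\in I$, the map $u_i:R'\to N_i$ is injective by Lemma~\ref{lem:CG}, hence bijective.

Since $|I|-n=rk+1$, the same lemma shows that an element $(c_i\Omega_i)$ of $R_x(0)$ supported in $I$ is determined by $c_1,\dots,c_n$. So there are constants $\lambda_{i\alpha}$ such that $c_i=\sum_\alpha\lambda_{i\alpha}c_\alpha$ for all such elements. Evaluating the coefficients of an element of $R'$ at any vector produces such an element. Hence
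\[
u_i=\sum_{\alpha=1}^n\lambda_{i\alpha}u_\alpha .
\]
Apply this to $\varphi_a=u_{n+1}^{-1}(\epsilon_a)$. For $i=n+1$ we get $\lambda_{n+1,\alpha}u_\alpha(\varphi_a)=\epsilon_{a\alpha}$. For $i=j$ we then get $N_j=N(\xi_j)$ with $\xi_j^\alpha=\lambda_{j\alpha}/\lambda_{n+1,\alpha}$.

The map $\xi\mapsto N(\xi)$ is an embedding, so the points $\xi_j$ depend holomorphically on $x$. They are in general position because the $N_j$ are.

\smallskip
\emph{The $\xi_j$ lie on a rational normal curve.} Let $c(m)$ be the number of conditions they impose on forms of degree $m$. The coefficients of $\bigwedge_a\sum_\alpha\xi^\alpha\epsilon_{a\alpha}$ are the monomials of degree $r$ in $\xi$. Hence
\[
c(r)=d-\dim R_x(0)=rk+1<d .
\]
We also have $c(m+1)\ge\min(d,c(m)+k)$. Indeed, take $c(m)$ points which impose independent conditions in degree $m$, and up to $k$ further points. Some linear form vanishes at the latter and at none of the former. Multiplying by it shows that together they impose independent conditions in degree $m+1$. As $c(1)=k+1$, it follows that $c(2)=2k+1$. Since $d\ge 3k+2\ge2k+3$, Castelnuovo's lemma applies.

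\smallskip
The points $\xi_1,\dots,\xi_n$ are the coordinate points, and $\xi_{n+1}=[1:\dots:1]$. If we write $\xi_{n+2}=[b_1^{-1}:\dots:b_n^{-1}]$, the curve is therefore $t\mapsto[(t-b_1)^{-1}:\dots:(t-b_n)^{-1}]$. This parametrization is holomorphic in $x$, and so are the parameters $\theta_j$ of the points $\xi_j$. After a constant M\"obius transformation of $t$, all the $\theta_j$ are finite near $x_0$. Clear denominators to write the curve as $[g_1(t):\dots:g_n(t)]$, where the $g_\alpha$ form at each point a basis of the polynomials of degree $\le k$. Then put $l_a(t)=\sum_\alpha g_\alpha(t)\epsilon_{a\alpha}$.
\end{proof}

\section{The canonical method and closed forms}

We now work on $W=M\times\P^1$, with affine coordinate $t$ on the second factor. The graphs $D_j=\{t=\theta_j\}$ are disjoint hypersurfaces of $W$. We lift the $d$ foliations to a single distribution on $W$, and show that it is the kernel of the differential of the Blaschke map. Polynomials in $t$ may have coefficients holomorphic on $M$. A prime denotes $\partial/\partial t$, and $\dd_M$ is the differential at fixed $t$.

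\subsection{Abelian relations as polynomials}

Put
\[
\Omega(t)=l_1(t)\wedge\dots\wedge l_r(t),\qquad P(t)=\prod_{j=1}^d(t-\theta_j).
\]
To a tuple of forms $\phi_j=z_j\,\Omega(\theta_j)$ we attach
\begin{equation}\label{eq:z}
z=\sum_{j=1}^d\frac{z_j}{t-\theta_j}=\frac fP .
\end{equation}
Here $f$ is the polynomial of degree $<d$ with $f(\theta_j)=z_jP'(\theta_j)$. The $rk+1$ coefficients of $\Omega(t)$ are independent at each point, since they are sums of disjoint sets of monomials in the $\eta_{a,i}$. So $\sum\phi_j=0$ if and only if $\sum z_j\theta_j^i=0$ for $0\le i\le rk$. Expanding $z$ at $t=\infty$ gives
\begin{equation}\label{eq:deg}
\sum\phi_j=0\iff z=O(t^{-rk-2})\iff\deg f\le q .
\end{equation}

\begin{lemma}\label{lem:f}
Let $x\in M$.
\begin{enumerate}
\item[(a)] Every polynomial of degree $\le q$ equals $f(x,\cdot)$ for some abelian relation.
\item[(b)] For every $a$ and every $g\in\C[t]$ of degree $\le q-k$, some abelian relation has $f(x,\cdot)=0$ and $\dd_Mf(x,t)=g(t)\,l_a(t)$.
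\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:deg}, the polynomials of degree $\le q$ correspond to the elements of $R_x(0)$. Since $g\,l_a$ has degree $\le q$, it also follows from \eqref{eq:deg} that the tuple with components $g(\theta_j)P'(\theta_j)^{-1}\,l_a(\theta_j)\otimes\Omega(\theta_j)$ lies in $R_x(1)$. Now apply Corollary~\ref{cor:initial}.
\end{proof}

\subsection{Lifting the foliations}

Let $(\partial_{a,i})$ be the frame dual to $(\eta_{a,i})$. The $rk$ vector fields
\[
Y_{a,i}(t)=\partial_{a,i+1}-t\,\partial_{a,i},\qquad 1\le a\le r,\quad 0\le i<k,
\]
form a basis of the common kernel of the $l_a(t)$. They satisfy $l_a'(t)(Y_{b,i}(t))=\delta_{ab}\,t^i$.

\begin{lemma}\label{lem:cubic}
There are polynomials $A_{b,i}(t)$ of degree $\le3$ such that, for all $j$,
\[
\dd\theta_j\bigl(Y_{b,i}(\theta_j)\bigr)=A_{b,i}(\theta_j).
\]
\end{lemma}

\begin{proof}
Since $r\ge2$, we can choose $a\ne b$. For $0\le s<k$, the polynomial
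\[
\Gamma_s(t)=(\dd_Ml_a)(t)\bigl(Y_{a,s}(t),Y_{b,i}(t)\bigr)
\]
has degree $\le k+2$. The form $\dd(l_a(\theta_j))=(\dd_Ml_a)(\theta_j)+\dd\theta_j\wedge l_a'(\theta_j)$ vanishes on the leaves of $\cF_j$. Evaluating it on $Y_{a,s}(\theta_j)$ and $Y_{b,i}(\theta_j)$ gives
\[
\Gamma_s(\theta_j)=\theta_j^s\;\dd\theta_j\bigl(Y_{b,i}(\theta_j)\bigr).
\]
Take $A_{b,i}=\Gamma_0$. The polynomial $t^{k-1}\Gamma_0-\Gamma_{k-1}$ has degree $\le2k+1<d$ and vanishes at every $\theta_j$. It is therefore zero, and $\deg\Gamma_0\le3$.
\end{proof}

Consider the vector fields $Y_{a,i}(t)+A_{a,i}(t)\,\partial_t$. In the coordinate $\tau=1/t$, after multiplication by $\tau$, they become
\[
\tau\,\partial_{a,i+1}-\partial_{a,i}-\tau^3A_{a,i}(1/\tau)\,\partial_\tau,
\]
which are holomorphic at $\tau=0$. So they span a subbundle $\cD\subset TW$ of corank $r+1$ which nowhere contains the direction of $\P^1$. By the lemma, $\cD$ is tangent to each $D_j$. Along $D_j$ it projects onto the tangent bundle of $\cF_j$.

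On $M\times\C$, choose a combination $J$ of the $\eta_{a,i}$, with holomorphic coefficients, such that $J(Y_{a,i})=-A_{a,i}$. Then $\cD$ is the common kernel of $\dd t+J$ and the $l_a(t)$. Put
\[
\omega=(\dd t+J)\wedge\Omega(t).
\]
This is the unique section of the line bundle $\Lambda^{r+1}\cD^\perp$ over $M\times\C$ whose contraction with $\partial_t$ is $\Omega(t)$. In particular,
\begin{equation}\label{eq:res}
\omega=\dd(t-\theta_j)\wedge\Omega(\theta_j)\quad\text{at the points of }D_j .
\end{equation}

\subsection{Abelian relations as closed forms}

\begin{proposition}\label{prop:closed}
Let $\phi$ be an abelian relation, and let $z$ be given by \eqref{eq:z}. The form $\Phi=z\,\omega$ is holomorphic on $W\setminus\bigcup D_j$, and it is closed.
\end{proposition}

\begin{proof}
Near $t=\infty$, contraction with $\partial_\tau$ is injective on each fibre of $\Lambda^{r+1}\cD^\perp$. It sends $\Phi$ to $-t^2z\,\Omega(t)$, which is holomorphic there by \eqref{eq:deg}. So $\Phi$ is holomorphic at $t=\infty$.

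The closed form
\[
\Psi=\sum_{j=1}^d\frac{\dd(t-\theta_j)}{t-\theta_j}\wedge\phi_j
\]
is also holomorphic at $t=\infty$, because $\sum\phi_j=0$. By \eqref{eq:res}, $\Phi-\Psi$ has no pole along any $D_j$. Hence $\dd\Phi=\dd(\Phi-\Psi)$ is holomorphic on $M\times\P^1$. It is therefore the pull-back of a form $\beta$ on $M$, which depends linearly on $\phi$.

Fix $x$. By Lemma~\ref{lem:f}(a) and since $q\ge1$, for a general relation $\phi$ the polynomial $f(x,\cdot)$ has a root $t_0\in\C$ different from all the $\theta_j(x)$. At $(x,t_0)$ we have $z=0$, so $\beta=\dd z\wedge\omega$, and thus $(\dd t+J)\wedge\beta=0$. Neither $J$ nor $\beta$ involves $\dd t$, so $\beta(x)=0$. By linearity this holds for every $\phi$.
\end{proof}

\subsection{The Blaschke map}\label{ss:blaschke}

Let $f_1,\dots,f_\rho$ be the polynomials attached to a basis of the abelian relations. The \emph{Blaschke map} is
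\[
\kappa=[f_1:\dots:f_\rho]:W\longrightarrow\P^{\rho-1}.
\]
By Lemma~\ref{lem:f}(a), it is holomorphic and embeds each line $\{x\}\times\P^1$ as a rational normal curve $C_x$ of degree $q$. We put $C=C_{x_0}$. The image of $\kappa$ spans $\P^{\rho-1}$, because $f$ determines $\phi$. Its Zariski closure is the \emph{Blaschke variety} of $\cT$.

\begin{lemma}\label{lem:kernel}
The kernel of $\dd\kappa$ is $\cD$ at every point.
\end{lemma}

\begin{proof}
The forms $\Phi_1$ and $\Phi_\lambda=(f_\lambda/f_1)\Phi_1$ are closed, so $\dd(f_\lambda/f_1)\wedge\omega=0$. Thus $\dd\kappa$ kills $\cD$ on a dense open set, hence everywhere.

Conversely, by Lemma~\ref{lem:f}(b) with $g=1$, a vector in the kernel at $(x,t)$ is killed by all the $l_a(t)$. At $t=\infty$, taking $g=t^{q-k}$ shows that it is killed by all the $\eta_{a,k}$. In both cases it lies in $\cD\oplus T\P^1$. Since $\dd\kappa$ is injective on $T\P^1$, it lies in $\cD$.
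\end{proof}

\begin{proposition}\label{prop:X}
For $M$ small enough, $\kappa$ is a submersion onto a locally closed submanifold $X\subset\P^{\rho-1}$ of dimension $r+1$, with the following properties.
\begin{enumerate}
\item[(a)] The normal bundle $\cN$ of $C$ in $X$ is $\cO(k)^{\oplus r}$. The infinitesimal displacement of the curves $C_x$ defines an isomorphism $v\mapsto\bar v$ from $T_{x_0}M$ onto $H^0(C,\cN)$.
\item[(b)] The sets $Z_j=\kappa(D_j)$ are disjoint smooth hypersurfaces of $X$. The curve $C_x$ meets $Z_j$ transversally at a single point $\kappa_j(x)$, and $\kappa_j:M\to Z_j$ is a submersion defining $\cF_j$.
\item[(c)] Some meromorphic $(r+1)$-form on $X$ has polar divisor $Z_1+\dots+Z_d$.
\end{enumerate}
\end{proposition}

\begin{proof}
The map $\kappa$ has constant rank $r+1$. Cover the line $\Lambda=\{x_0\}\times\P^1$ by finitely many charts, on each of which $\kappa$ is a submersion with connected fibres onto a submanifold. Fix metrics on the source and target. For some $\delta>0$, every ball of radius $\delta$ centred near $\Lambda$ lies in one of these charts. Since $\kappa$ is injective on the compact set $\Lambda$, there is an $\varepsilon>0$ such that any two points near enough to $\Lambda$ with $\varepsilon$-close images are $\delta$-close.

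Shrink $M$ accordingly. Near each of its points, $X=\kappa(W)$ is then the image of an open subset of a single chart, so $X$ is a manifold. Moreover, two points with the same image lie in a connected fibre of one chart. Hence objects invariant along $\cD$ descend to $X$.

This applies to the $D_j$, which are tangent to $\cD$, and gives (b). It applies to each $\Phi$, which is closed and killed by contraction with $\cD$. By Lemma~\ref{lem:f}(a) some relation has all $z_j(x_0)\ne0$, and this gives (c).

Finally, $\cN$ is the restriction of $TW/(\cD\oplus T\P^1)$ to $\Lambda$. The forms $l_a(t)$ identify it with $\cO(k)^{\oplus r}$, and then $\bar v=(l_1(t)(v),\dots,l_r(t)(v))$. Since the $\eta_{a,i}$ form a coframe, (a) follows.
\end{proof}

\section{Algebraicity results}

From now on $X$ is regarded as a germ along $C$. The \emph{degree} of a line bundle on $X$ is its degree on $C$, or equivalently on any $C_x$. The hyperplane bundle $L$ of $X\subset\P^{\rho-1}$ has degree $q$.

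We first study the curves through $k$ fixed points. Outside the exceptional case, they yield a second embedding of $X$, in $\P^{r+k}$. We then show that $X$ and $\bigcup Z_j$ are algebraic in each embedding, and deduce the two theorems.

\subsection{Curves through $k$ points}

Let $p_1,\dots,p_k$ be distinct points of $C$. Let $B$ be the germ at $x_0$ of the set of $x$ such that $C_x$ contains all of them.

\begin{lemma}\label{lem:B}
The germ $B$ is smooth of dimension $r$. Near any point of $C$ other than the $p_i$, the curves $C_x$, $x\in B$, are the fibres of a submersion from $X$ to $B$. The map $x\mapsto T_{p_k}C_x$ is a local isomorphism from $B$ to $\P(T_{p_k}X)$.
\end{lemma}

\begin{proof}
The condition $p_i\in C_x$ defines the projection of $\kappa^{-1}(p_i)$ to $M$. By Lemma~\ref{lem:kernel}, this is a smooth germ with tangent space $\{v:\bar v(p_i)=0\}$. By Proposition~\ref{prop:X}(a), these $k$ germs are transverse. Thus $B$ is smooth, and $T_{x_0}B$ is the space of sections of $\cN(-\sum p_i)$, a trivial bundle of rank $r$.

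For $v\ne0$ in $T_{x_0}B$, the section $\bar v$ therefore vanishes only at the $p_i$, and its zeros are simple. The first fact shows that $\kappa:B\times\P^1\to X$ is a local isomorphism above the other points of $C$. The second gives the last assertion, since the differential of $x\mapsto T_{p_k}C_x$ sends $v$ to the derivative of $\bar v$ at $p_k$.
\end{proof}

\begin{lemma}\label{lem:jets}
Let $m_1,\dots,m_k$ be non-negative integers.
\begin{enumerate}
\item[(a)] Let $G$ be a line bundle on $X$ with $\deg G<\sum m_i$. A section of $G$ which vanishes to order $\ge m_i$ at each $p_i$ is zero.
\item[(b)] Every section of $L$ is a linear form. If the $m_i$ have sum $q+1$ and differ by at most one, then the Taylor terms of order $<m_i$ of a section of $L$ can be prescribed arbitrarily and simultaneously at the points $p_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The section vanishes on each $C_x$ with $x\in B$, and these curves cover an open subset of $X$.

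(b) Take $m_i$ as in the statement. For each $h$, the numbers $m_i-h$ are all $\ge0$ or all $\le0$. So the number of Taylor coefficients concerned is
\[
\sum_{i=1}^k\sum_{h\ge0}\binom{r-1+h}{r-1}(m_i-h)^+=\sum_{h\ge0}\binom{r-1+h}{r-1}(q+1-hk)^+=\rho .
\]
By (a), they determine the section. The linear forms already give a space of sections of dimension $\rho$, and both assertions follow.
\end{proof}

\subsection{A line bundle of degree $k$}

\emph{In this section the exceptional case is excluded.} Choose linear coordinates $w_0,\dots,w_r$ on $T_{p_k}X$ such that $w_1,\dots,w_r$ vanish on $T_{p_k}C$. For $x\in B$, let $v_x$ be the tangent vector to $C_x$ at $p_k$ with $w_0(v_x)=1$. By Lemma~\ref{lem:B}, the functions $w_a(v_x)$, $1\le a\le r$, are coordinates on $B$.

\begin{proposition}\label{prop:H}
There are a line bundle $H$ on $X$ and sections $h_0,\dots,h_r$ of $H$ with the following properties.
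\begin{enumerate}
\item[(a)] The divisor of $h_0|_C$ is $p_1+\dots+p_k$. In particular, $\deg H=k$.
\item[(b)] For $x\in B$, we have $h_a=w_a(v_x)\,h_0$ on $C_x$.
\item[(c)] The sections $h_1,\dots,h_r$ vanish on $C$, and their differentials are independent at every point of $C$.
\item[(d)] Some section of $L\otimes H^{-1}$ has no zero on $C\setminus\{p_1,\dots,p_k\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mu=\lfloor q/k\rfloor\ge1$. By a \emph{weighting} we mean a choice of integers $m_i\in\{\mu,\mu+1\}$ with $\sum m_i=q$ and $m_k=\mu$. Fix a weighting, and trivialize $L$ near $p_k$.

Apply Lemma~\ref{lem:jets}(b) to $(m_1,\dots,m_{k-1},\mu+1)$. For every form $Q$ of degree $\mu$ on $T_{p_k}X$, it gives a section $s_Q$ of $L$ which vanishes to order $\ge m_i$ at each $p_i$ and whose term of order $\mu$ at $p_k$ is $Q$. Let $s$ be the section obtained for $Q=w_0^\mu$.

For $x\in B$, the restrictions of the $s_Q$ to $C_x$ vanish on the divisor $\sum m_ip_i$, which has degree $q=\deg L$. So they lie in a one-dimensional space. Comparing terms of order $\mu$ at $p_k$, we find that $s|_{C_x}$ has divisor exactly $\sum m_ip_i$, and that
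\begin{equation}\label{eq:sQ}
s_Q=Q(v_x)\,s\quad\text{on }C_x .
\end{equation}
Taking $Q=w_0^{\mu-1}w_a$, we obtain a meromorphic function $y_a=s_Q/s$ on $X$ such that
\begin{equation}\label{eq:y}
y_a=w_a(v_x)\quad\text{on }C_x\setminus\{p_1,\dots,p_k\},\qquad x\in B .
\end{equation}
These curves cover an open set, so \emph{$y_a$ does not depend on the weighting}. For the same reason, \eqref{eq:sQ} shows that $s\,y_a^\mu$ is the holomorphic section $s_Q$ with $Q=w_a^\mu$.

Let $\Delta$ be the least upper bound of the polar divisors of $y_1,\dots,y_r$. Let $H=\cO(\Delta)$, let $h_0$ be its canonical section, and put $h_a=y_ah_0$. Then (b) holds. Since all the $s\,y_a^\mu$ are holomorphic,
\begin{equation}\label{eq:key}
\mu\,\Delta\le\operatorname{div}(s).
\end{equation}
In particular, $s/h_0$ is a section as in (d).

By \eqref{eq:key}, $h_0|_C$ can vanish only at the $p_i$. It does vanish at each $p_i$. Otherwise $y_1$ would be holomorphic there, whereas by \eqref{eq:y} it takes different constant values on curves through $p_i$. Hence, for every weighting,
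\[
1\le\operatorname{ord}_{p_i}(h_0|_C)\le m_i/\mu .
\]
Given $i$, some weighting has $m_i<2\mu$. Indeed, any weighting will do if $\mu\ge2$ or $i=k$. If $\mu=1$ and $i<k$, then $k\ge2$, so $q\le2k-2$ because the exceptional case is excluded. We can then take $m_i=m_k=1$. This proves (a).

By (b), the sections $h_1,\dots,h_r$ vanish on $C$. Their differentials define a map $\cN\to(H|_C)^{\oplus r}$, which is invertible away from the $p_i$ by \eqref{eq:y} and Lemma~\ref{lem:B}. Both bundles have degree $rk$, so the determinant has no zero at all. This proves (c).
\end{proof}

\begin{remark}
In the exceptional case $\mu=1$ and the only weighting is $(2,\dots,2,1)$, so the argument allows double zeros. This is the only step of the proof which fails in that case.
\end{remark}

\begin{proposition}\label{prop:psi}
Up to isomorphism, $H$ does not depend on the points $p_i$. Sections of $H$ define an embedding $\psi:X\to\P^{r+k}$ such that $\psi(C_x)$ spans a $k$-plane $\Pi_x$, transverse to $\psi(X)$ along $\psi(C_x)$. The map $x\mapsto\Pi_x$ is a local isomorphism from $M$ to $\G$.
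\end{proposition}

\begin{proof}
The divisor $\Delta$ changes only by linear equivalence when the $w_a$ are changed, since the $h_a$ undergo the same linear substitution. Now take other points $p'_1,\dots,p'_k$, and mark the associated objects with primes. By Proposition~\ref{prop:H}(c), we may take $w_1'$ to be the differential of $h_1$ at $p_k'$.

Suppose that $x\in B'$ and $w_1'(v'_x)=0$. Then $h_1|_{C_x}$ vanishes at the $k$ points $p_i'$, and doubly at $p_k'$. Since $\deg H=k$, it is zero. Near a general point of $C$, these curves fill the hypersurface $\{h_1'=0\}$, by Lemma~\ref{lem:B} and Proposition~\ref{prop:H}(b). The divisors of $h_1$ and $h_1'$ are smooth along the connected curve $C$, so they coincide as germs along $C$. Hence $H'\simeq H$.

Thus every reduced divisor of degree $k$ on $C$ is cut out by a section of $H$, namely some $h_0'$. Consequently there are sections $g_0,\dots,g_k$ of $H$ which restrict to a basis of $H^0(C,H)$. Put
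\[
\psi=[g_0:\dots:g_k:h_1:\dots:h_r].
\]
This map embeds $C$, and it is an immersion along $C$ by Proposition~\ref{prop:H}(c). So it embeds the germ $X$. For the same reason, the plane $h_1=\dots=h_r=0$ is transverse to $\psi(X)$ along $\psi(C)$.

For $x$ near $x_0$, the $g_i$ also restrict to a basis on $C_x$. So on $C_x$ we have $h_a=\sum_ic_{ai}(x)g_i$, where the $c_{ai}$ are holomorphic and vanish at $x_0$. These are the equations of $\Pi_x$, and the $c_{ai}(x)$ are its affine coordinates in $\G$. Differentiating along $v\in T_{x_0}M$ gives
\[
\dd h_a(\bar v)=\sum_i\dd c_{ai}(v)\,g_i\quad\text{on }C .
\]
If all the $\dd c_{ai}(v)$ vanish, then $\bar v=0$ and so $v=0$. Since $\dim\G=rn=\dim M$, the last assertion follows.
\end{proof}

\subsection{Meromorphic functions}

We allow the exceptional case again. By an \emph{embedding} of $X$ we now mean the inclusion $X\subset\P^{\rho-1}$ or, outside the exceptional case, the map $\psi$.

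\begin{lemma}\label{lem:rational}
Fix an embedding and a point $p\in C$. There are quotients of linear forms $u_0,\dots,u_r$, with denominators non-zero at $p$, which are local coordinates on $X$ at $p$ and generate the field of meromorphic functions on $X$.
\end{lemma}

\begin{proof}
Put $(G,m)=(L,2)$ in the exceptional case and $(G,m)=(H,1)$ otherwise. In both cases
\[
\deg G=m(k-1)+1 .
\]
Choose distinct points $p_1,\dots,p_k$ of $C\setminus\{p\}$. Among the linear forms of the embedding defined by $G$, let $U$ be the space of those which vanish on $X$ to order $\ge m$ at $p_1,\dots,p_{k-1}$.

In the exceptional case $\rho=k(r+2)$, and we impose $(k-1)(r+2)$ conditions. Otherwise there are $r+k+1$ independent linear forms, and we impose $k-1$ conditions. So $\dim U\ge r+2$. By Lemma~\ref{lem:jets}(a), applied to $p_1,\dots,p_{k-1},p$, an element of $U$ is determined by its $1$-jet at $p$. Hence $\dim U=r+2$, and $U$ realizes all $1$-jets at $p$.

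Divide a basis of the elements of $U$ vanishing at $p$ by an element which does not vanish there. This gives local coordinates $u_0,\dots,u_r$ of the required form for the embedding defined by $G$. If $G=H$, multiply numerators and denominator by the section of Proposition~\ref{prop:H}(d). They become sections of $L$, hence linear forms on $\P^{\rho-1}$. So the $u_a$ have the required form for that embedding too.

Write a given meromorphic function as $\sigma/\sigma'$, where $\sigma$ and $\sigma'\ne0$ are sections of the line bundle $E$ of its polar divisor. Let $e=\deg E$. For forms $Q,Q'\in S^\ell U$, consider the section $Q'\sigma-Q\sigma'$ of $G^\ell\otimes E$. This bundle has degree $\ell m(k-1)+\ell+e$, and the section vanishes to order $\ge\ell m$ at $p_1,\dots,p_{k-1}$. For large $\ell$,
\[
2\binom{\ell+r+1}{r+1}>\binom{\ell+e+r+1}{r+1}.
\]
So we can choose $(Q,Q')\ne(0,0)$ such that the section also vanishes to order $>\ell+e$ at $p$. By Lemma~\ref{lem:jets}(a), it is then zero. A non-zero element of $S^\ell U$ does not vanish identically on $X$, since the $u_a$ are local coordinates. Hence $Q'\ne0$ and $\sigma/\sigma'=Q/Q'\in\C(u_0,\dots,u_r)$.
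\end{proof}

\begin{proposition}\label{prop:alg}
Fix an embedding, and let $Y$ be the Zariski closure of $X$. Then $Y$ is irreducible and coincides with $X$ in a neighbourhood of $C$. There is a reduced algebraic hypersurface $Z\subset Y$, all of whose components meet $C$, which coincides with $Z_1\cup\dots\cup Z_d$ in a neighbourhood of $C$.
\end{proposition}

\begin{proof}
The variety $Y$ is irreducible because $X$ is a connected manifold. Let $p\in C$, let $u=(u_0,\dots,u_r)$ be as in the lemma, and let $\zeta$ be a system of affine coordinates on the ambient space at $p$. On $X$ we have $\zeta=\gamma(u)$, where $\gamma$ is a rational map which is holomorphic near $u(p)$ and parametrizes $X$ near $p$. This identity between rational functions holds on a dense open subset of $Y$. By continuity, it holds on a neighbourhood of $p$ in $Y$. So $Y=X$ near $p$.

The form of Proposition~\ref{prop:X}(c) is the product of $\dd u_0\wedge\dots\wedge\dd u_r$ and a meromorphic function on $X$. By the lemma, it is the restriction of a rational form on $Y$. Take for $Z$ the closure of the union of those components of its polar divisor, on the smooth part of $Y$, which meet $C$.
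\end{proof}

In either embedding, Proposition~\ref{prop:X}(b) now gives
\begin{equation}\label{eq:inc}
C_x\cap Z=\{\kappa_1(x),\dots,\kappa_d(x)\}\qquad\text{for $x$ near $x_0$},
\end{equation}
and these intersections are transverse.

\subsection{Proof of the main statements}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Apply Proposition~\ref{prop:alg} to $X\subset\P^{\rho-1}$. Then $Y$ is the Blaschke variety. It has dimension $r+1$, spans $\P^{\rho-1}$, and is smooth along $C$.

By Proposition~\ref{prop:X}(a), the map $x\mapsto C_x$ from $M$ to the Hilbert scheme of $Y$ induces an isomorphism of tangent spaces at $x_0$. Since $M$ is smooth, it is a local isomorphism. It therefore identifies $(M,x_0)$ with the germ at $C$ of an irreducible component $\Sigma$ of the variety of rational normal curves of degree $q$ in $Y$. This component has dimension $rn$ and is smooth at $C$.

A section of $\cN$ with $n$ zeros is zero. Hence the map
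\[
M\times(\P^1)^n\to X^n,\qquad(x,t_1,\dots,t_n)\mapsto\bigl(\kappa(x,t_1),\dots,\kappa(x,t_n)\bigr),
\]
between manifolds of the same dimension, is a local isomorphism when $x=x_0$ and the $t_i$ are distinct. So a member of $\Sigma$ passes through $n$ general points of $Y$.

By \eqref{eq:inc}, the $d$ incidence maps $(\Sigma,C)\to Z$ are the submersions $\kappa_j$, and these define $\cT$.
\end{proof}

\begin{remark}
In \cite{PT} the components of $Z$ are required to meet the \emph{admissible} locus of $Y$, which is defined by a direct sum condition on osculating spaces at smooth points. Lemma~\ref{lem:jets}(b) is exactly this condition for points of $C$. So $C$ is an admissible curve, and the requirement is met.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Identify $X$ with $\psi(X)\subset\P^{r+k}$, and apply Proposition~\ref{prop:alg} to this embedding. By Proposition~\ref{prop:psi}, the map $x\mapsto\Pi_x$ identifies $M$ with an open subset of $\G$. Along $C_x$, the tangent spaces of $\Pi_x$ and $X$ intersect in that of $C_x$. Hence $\Pi_x$ meets $Z$ transversally at each point $\kappa_j(x)$.

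For general $x$, the curve $Y\cap\Pi_x$ is irreducible by Bertini's theorem, so it equals $C_x$. By \eqref{eq:inc}, $Z\cap\Pi_x$ then consists of the $d$ points $\kappa_j(x)$. Thus $Z$ has degree $d$, and by B\'ezout's inequality $\Pi_{x_0}$ has no further intersection with $Z$ either. The submersions $\kappa_j$, which define $\cT$, are therefore the $d$ incidence maps $(\G,\Pi_{x_0})\to Z$.
\end{proof}

\end{document}
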